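\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Adiabatic elimination in quantum stochastic models\\ with jumps to excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the strong coupling limit of a quantum stochastic differential
equation without assuming that quantum jumps end in ground states. A jump to
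an excited state sets off a fast burst of photons. We show that, once the
photons are grouped into bursts, the solution converges strongly to that of an
equation for the ground states whose noise quanta are whole bursts. For a
finite-dimensional system, such a reduced description holds if and only if the
excited states stay unpopulated. We also give necessary and sufficient
conditions for strong convergence without grouping, and we find the optimal
rate in both cases.
\end{abstract}

\section{Introduction}

An atom that is driven weakly and damped strongly is nearly always found in a
ground state. One would like to replace it by a model that has ground states
only and still predicts the emitted light correctly. This replacement is known
as \emph{adiabatic elimination}.

For the quantum stochastic differential equations (QSDEs) of Hudson and
Parthasarathy \cite{HuP84}, it was justified by Gough and Van Handel
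\cite{GvH07} for a leaky cavity, and by Bouten and Silberfarb \cite{BoS08} for
a general class of bounded coefficients. The main theorem of \cite{BoS08} says
that, as the coupling strength $k$ grows, the unitary converges strongly on
the ground states to the solution of a reduced QSDE. Bouten, Van Handel and
Silberfarb \cite{BvHS08} extended this to unbounded coefficients, with
convergence uniform on compact time intervals. Techakesari and Nurdin
\cite{TeN15} derived error bounds.

These theorems concern models in which every quantum jump ends in a ground
state. This decoupling condition is Assumption 4 of \cite{BoS08}, and it is
retained in \cite{BvHS08,Gou14}. It fails for a two-photon cascade, and even
for a two-level atom with fast dephasing. Limit theorems for the master
equation do not need it \cite{BFN19,BBC21}, but they trace out the field. To
our knowledge no limit of the joint state has been obtained without it, and
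\cite[Section 5]{BoS08} regards jumps to excited states as an obstruction to a
limit dynamics.

We show that the obstruction lies in the choice of Fock space. After a jump to
an excited state, the system returns by emitting further photons within a time
of order $k^{-2}$. We group the photons into such bursts by an isometry that
does not depend on the system. The grouped state then converges strongly to
the solution of a QSDE with infinitely many output channels (Theorem
\ref{thm burst}). No spectral gap is needed, and the result extends to
unbounded coefficients (Theorem \ref{thm unbounded}). We also determine exactly
when the ungrouped state converges (Theorem \ref{thm plain}), and we obtain
sharp rates (Theorem \ref{thm rate}). The rate without grouping is $k^{-1}$,
whereas the argument of \cite{BoS08}, which estimates the squared distance by
a matrix element, gives $k^{-1/2}$. In finite dimension we need nothing beyond
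unitarity and the scaling: either the reduced model is valid, or the excited
states acquire a population of order one (Theorem \ref{thm finite}).

The proof decomposes the state at the first emitted photon, as in Davies'
theory of counting processes \cite{Dav69}. The evolution before that photon is
treated with the correctors of Kurtz \cite{Kur73} and the Trotter-Kato theorem,
following \cite{BoS08,BvHS08}. Comparing a model with a QSDE on a larger Fock
space is an idea of Derezi\'nski and De Roeck \cite{DDR08}, who used it for the
weak coupling limit. Treating bundles of photons as the emitted quanta is
familiar in quantum optics \cite{SM14}.

Section \ref{sec main} contains the statements and Section \ref{sec examples}
the examples. Convergence is proved in Section \ref{sec proof}, and the rates
and the finite-dimensional theorem in Section \ref{sec rates}. Section
\ref{sec unbounded} treats unbounded coefficients, and Section
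\ref{sec discussion} says what remains open.

\section{The main results}\label{sec main}

Let $\Hs$ be a separable Hilbert space and $\Fs$ the symmetric Fock space over
$L^2(\mathbb{R}^+;\Cn)$. We write $e(f)$ for exponential vectors,
$\pi(f)=e^{-\|f\|^2/2}e(f)$ for coherent vectors, $\Phi=e(0)$ for the vacuum and
$v\Phi$ for $v\otimes\Phi$. The Fock space $\Fs_{[r,t]}$ over
$L^2([r,t];\Cn)$ is regarded as a subspace of $\Fs$. Operators are identified
with their ampliations. Channel indices are suppressed: a column $(L_i)$ is an
operator $L:\Hs\to\Cn\otimes\Hs$, a matrix $(W_{ij})$ is an operator $W$ on
$\Cn\otimes\Hs$, and $W\alpha$ with $\alpha\in\Cn$ is the column
$v\mapsto W(\alpha\otimes v)$. For real $k\ge1$ we consider
\begin{equation}\label{eq HP}
dU^{(k)}_t=\big\{(W-I)d\Lambda_t+L^{(k)}dA^\dag_t-L^{(k)\dag}W\,dA_t
+K^{(k)}dt\big\}U^{(k)}_t,\qquad U^{(k)}_0=I.
\end{equation}

\begin{assumption}\label{as 1}
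We have $K^{(k)}=k^2Y+kA+B$ and $L^{(k)}=kF+G$ with bounded $Y,A,B,F,G$. The
operator $W$ is unitary, and $K^{(k)}+K^{(k)\dag}=-L^{(k)\dag}L^{(k)}$ for all
$k$.
\end{assumption}

This combines Assumptions 1 and 2 of \cite{BoS08}. It makes $U_t^{(k)}$ unitary
\cite{HuP84}, and it gives
\begin{equation}\label{eq split}
Y+Y^\dag=-F^\dag F,\qquad A+A^\dag=-F^\dag G-G^\dag F,\qquad
B+B^\dag=-G^\dag G.
\end{equation}
Let $P_0$ project onto the ground space $\Hs_0=\Ker Y$, and $P_1=I-P_0$ onto
$\Hs_1=\Hs_0^\perp$. If $Yv=0$ or $Y^\dag v=0$, the first relation gives $Fv=0$
and then $Yv=Y^\dag v=0$. Hence $FP_0=0$, $P_0Y=0$, and $\Ran Y$ is dense in
$\Hs_1$. By the second relation, $A_0=P_0AP_0$ is skew-adjoint. We write
$Y^{-1}$ for the possibly unbounded inverse of $Y|_{\Hs_1}$.

\begin{assumption}\label{as 2}
The ranges of $P_1AP_0$ and $F^\dag WP_0$ lie in $\Ran Y$.
\end{assumption}

This is automatic if $Y$ has closed range, in particular if $\dim\Hs<\infty$.
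It is the part of Assumption 3 of \cite{BoS08} that is needed to write down the
reduced coefficients.

\begin{definition}
On $\Hs_0$ and $\Cn\otimes\Hs_0$ respectively, let $Z=-Y^{-1}P_1A$ and
$N=Y^{-1}F^\dag W$. These are bounded by the closed graph theorem. On the same
spaces define
\[
K=P_0(B+AZ),\qquad L=G+FZ,\qquad S=W+FN .
\]
\end{definition}

The operators $L$ and $S$ take values in $\Cn\otimes\Hs$. The decoupling
condition is $P_1L=P_1S=0$.

\begin{lemma}\label{lem algebra}
$K+K^\dag=-L^\dag L$, $\ S^\dag S=I$, and $L^\dag S=P_0(G^\dag W-AN)$.
\end{lemma}
\begin{proof}
We compress all products to the ground space. We use \eqref{eq split},
$YZ=-P_1A$, $YN=F^\dag W$ and $P_0(A^\dag+G^\dag F)=-P_0A$, and find
\begin{align*}
L^\dag L&=G^\dag G+(G^\dag F+A^\dag)Z+Z^\dag(F^\dag G+A)=-K-K^\dag,\\
S^\dag S&=I+N^\dag Y^\dag N+N^\dag YN+N^\dag F^\dag FN=I.
\end{align*}
Finally $F^\dag S=-Y^\dag N$, so that
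$L^\dag S=G^\dag W+G^\dag FN+A^\dag N=G^\dag W-AN$.
\end{proof}

Let $V_s$ solve \eqref{eq HP} with $Y,F$ in place of $K^{(k)},L^{(k)}$. This is
the dynamics on the fast time scale. For any QSDE, a double subscript, as in
$V_{s,r}$, denotes the solution started at time $r$.

\begin{lemma}\label{lem Omega}
For $w\in\Hs$ put $p_s=P_0V_sw\Phi$ and $q_s=P_1V_sw\Phi$. The limit
$\Omega w=\lim_{s\to\infty}p_s$ exists and defines a contraction
$\Omega:\Hs\to\Hs_0\otimes\Fs$, with $\Omega v=v\Phi$ for $v\in\Hs_0$. Moreover
$\|\Omega w-p_s\|\le\|q_s\|$. The operator $D=I-\Omega^\dag\Omega$ satisfies
$0\le D\le P_1$ and $\langle w,Dw\rangle=\lim_s\|q_s\|^2$.
\end{lemma}
\begin{proof}
For $v\in\Hs_0$ the vacuum component of $V_{s,r}v\Phi$ is $e^{(s-r)Y}v=v$, so
$V_{s,r}v\Phi=v\Phi$ by unitarity. Therefore, for $r\le s$,
\begin{equation}\label{eq pq}
V_{s,r}p_r=p_r,\qquad V_{s,r}q_r=q_s+(p_s-p_r).
\end{equation}
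Since $p_r\perp q_r$, this gives $p_r\perp p_s-p_r$. A bounded family with
orthogonal increments converges, and
$\|\Omega w-p_s\|^2=\|\Omega w\|^2-\|p_s\|^2\le\|q_s\|^2$. The rest follows from
$\|p_s\|^2+\|q_s\|^2=\|w\|^2$ and $DP_0=0$.
\end{proof}

Thus $\Omega w$ records the ground state that is reached from $w$ and the
photons emitted on the way, and $\langle w,Dw\rangle$ is the probability of
never arriving. We replace the decoupling condition by the following one.

\begin{assumption}\label{as 3}
$DL=0$ and $DS=0$. That is, the states reached by a jump decay to the ground
space under the fast dynamics.
\end{assumption}

A \emph{burst} consists of a leading photon and the field that follows it, so
its state space is $\mathfrak K=\Cn\otimes\Fs$. Let $\hat\Fs$ be the symmetric
Fock space over $L^2(\mathbb{R}^+;\mathfrak K)$. We identify $\Cn$ with
$\Cn\otimes\Phi\subset\mathfrak K$, so that $\Fs\subset\hat\Fs$. There are two
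reduced equations, both with initial value $I$:
\begin{align}
dU_t&=\big\{(P_0S-I)d\Lambda_t+P_0L\,dA^\dag_t-L^\dag S\,dA_t
+(kA_0+K)dt\big\}U_t,\label{eq U}\\
d\hat U_t&=\big\{(\Omega S-I)d\Lambda_t+\Omega L\,dA^\dag_t-L^\dag S\,dA_t
+(kA_0+K)dt\big\}\hat U_t.\label{eq Uhat}
\end{align}
The first lives on $\Hs_0\otimes\Fs$. The second lives on
$\Hs_0\otimes\hat\Fs$, with $S$ extended by zero on $\mathfrak K\ominus\Cn$, and
we apply its solution only to vectors of $\Hs_0\otimes\Fs$. The coefficients
are bounded, so both equations have unique solutions on exponential vectors
\cite{HuP84,LiW00}. They do not depend on $k$ when $A_0=0$. Under the
decoupling condition $\hat U_t=U_t$.

\begin{lemma}\label{lem contraction}
$U_t$ and $\hat U_t$ are contractions on $\Hs_0\otimes\Fs$. The $\hat U_t$ are
all isometries if and only if Assumption \ref{as 3} holds. The $U_t$ are all
isometries if and only if $P_1L=P_1S=0$.
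\end{lemma}
\begin{proof}
Let $\psi=\sum_jv_j\otimes e(f_j)$ with $\Cn$-valued step functions $f_j$. The
quantum It\^o rule and Lemma \ref{lem algebra} give
\[
\|\psi\|^2-\|\hat U_t\psi\|^2=\int_0^t\Big\|D^{1/2}\sum_j\big(L+Sf_j(s)\big)
\hat U_s\,v_j\otimes e(f_j)\Big\|^2ds .
\]
The same formula holds for $U_t$ with $P_1$ in place of $D$. For the two
converses take $\psi=v\otimes e(\alpha1_{[0,1]})$ and differentiate at $t=0$.
\end{proof}

It remains to group the photons. Singling out the earliest photon gives a
decomposition, valid for $\hat\Fs$ as well,
\begin{equation}\label{eq first}
\Fs_{[r,t]}=\mathbb{C}\Phi\oplus\int_{[r,t]}^\oplus\Cn\otimes\Fs_{[s,t]}\,ds,
\qquad e(g)=\Phi\oplus\big[s\mapsto g(s)\otimes e(g1_{[s,t]})\big].
\end{equation}

\begin{definition}\label{def group}
Fix a \emph{window} $\tau=\tau_k\ge0$ and write $s'=\min(s+\tau,t)$. Let
$\Sigma_s:\Fs_{[s,s']}\to\Fs$ be the second quantization of the isometry
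$g\mapsto k^{-1}g(s+\cdot/k^2)$. Using
$\Fs_{[s,t]}=\Fs_{[s,s']}\otimes\Fs_{[s',t]}$, define isometries
$\Xi_{t,r}:\Fs_{[r,t]}\to\hat\Fs_{[r,t]}$ by induction on the photon number:
\[
\Xi_{t,r}\big(z\Phi\oplus[s\mapsto\chi_s]\big)
=z\Phi\oplus\big[s\mapsto(I\otimes\Sigma_s\otimes\Xi_{t,s'})\chi_s\big].
\]
Let $\Xi^{(k)}_t:\Fs\to\hat\Fs$ act as $\Xi_{t,0}$ on $\Fs_{[0,t]}$ and as the
inclusion on $\Fs_{[t,\infty)}$.
\end{definition}

In words, the earliest photon opens a window of length $\tau$. The photons in
that window are recorded as one burst, with their delays magnified by $k^2$,
and the procedure restarts when the window closes.

\begin{theorem}\label{thm burst}
Suppose that Assumptions \ref{as 1} and \ref{as 2} hold and that $A_0=0$. Let
$\tau_k\to0$ and $k^2\tau_k\to\infty$. Then
\begin{equation}\label{eq main}
\lim_{k\to\infty}\sup_{0\le t\le T}
\big\|\Xi^{(k)}_tU^{(k)}_t\psi-\hat U_t\psi\big\|=0
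\qquad\text{for all }\psi\in\Hs_0\otimes\Fs,\ T<\infty,
\end{equation}
if and only if Assumption \ref{as 3} holds.
\end{theorem}

\begin{theorem}\label{thm plain}
Suppose that Assumptions \ref{as 1} and \ref{as 2} hold. If $A_0=0$, then
$U^{(k)}_t\psi\to U_t\psi$ weakly for all $\psi\in\Hs_0\otimes\Fs$. The vectors
$U^{(k)}_t\psi$ converge strongly for all such $\psi$ and all $t$ if and only if
\[
A_0=0\qquad\text{and}\qquad P_1L=P_1S=0 .
\]
In that case the convergence is uniform on compact time intervals.
\end{theorem}

Theorem \ref{thm plain} contains the main theorem of \cite{BoS08}, and shows
that the other conditions in Assumption 3 of that paper can be dropped. The
next two theorems allow $A_0\ne0$. The reduced equations then keep the fast
rotation $kA_0$.

\begin{theorem}\label{thm rate}
Suppose that Assumption \ref{as 1} holds and that $Y$ has closed range. Let
$\psi=v\otimes\pi(f)$, where $v\in\Hs_0$ is a unit vector and the supremum and
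total variation of $f$ are at most $M$.
\begin{enumerate}
\item[(i)] If $P_1L=P_1S=0$, then for all $t\ge0$ and $k\ge1$
\[
\big\|U^{(k)}_t\psi-U_t\psi\big\|\le C\,\frac{1+t}{k}.
\]
\item[(ii)] Suppose that the maps $x\mapsto P_1V_s(Lx)\Phi$ and
$x\mapsto P_1V_s(Sx)\Phi$ have norm $O(e^{-cs})$ for some $c>0$. Let
$\tau_k=\lceil c^{-1}\log k\rceil/k^2$. Then for $k\ge2$
\[
\sup_{0\le t\le T}\big\|\Xi^{(k)}_tU^{(k)}_t\psi-\hat U_t\psi\big\|
\le C\,\frac{\sqrt{\log k}}{k}.
\]
\end{enumerate}
The constant $C$ depends only on the coefficients and $M$, and in (ii) also on
$c$ and $T$.
\end{theorem}

\begin{theorem}\label{thm finite}
Suppose that Assumption \ref{as 1} holds and that $\dim\Hs<\infty$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $P_1U^{(k)}_t\psi\to0$ for all $\psi\in\Hs_0\otimes\Fs$ and $t\ge0$.
\item[(b)] Assumption \ref{as 3} holds.
\item[(c)] Eq.\ \eqref{eq main} holds for some choice of the windows $\tau_k$.
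\end{enumerate}
When they hold, the estimate of Theorem \ref{thm rate}(ii) applies.
\end{theorem}

Example \ref{ex cascade} shows that no choice of windows improves the rate in
Theorem \ref{thm rate}(ii), and Example \ref{ex phase} shows that the factor
$t$ in (i) is needed. The order $k^{-1}$ is optimal whenever the ground states
are coupled at order $k$, and it cannot be reached without Assumption
\ref{as 2}:

\begin{proposition}\label{prop sharp}
Suppose that Assumption \ref{as 1} holds. Let $\tilde U_t$ solve any QSDE on
$\Hs_0\otimes\Fs$ with bounded coefficients independent of $k$. Suppose that
$\sup_{t\le1}\|(U^{(k)}_t-\tilde U_t)v\otimes\pi(\alpha1_{[0,1]})\|=O(k^{-1})$
for all $v\in\Hs_0$ and $\alpha\in\Cn$. Then Assumption \ref{as 2} holds and
$A_0=0$. If the error is $o(k^{-1})$, then $AP_0=0$ and $F^\dag WP_0=0$.
\end{proposition}

\section{Examples}\label{sec examples}

In all examples $W=I$, $G=0$ and $\Hs_0=\mathbb{C}|g\rangle$. We write
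$\sigma_+=|e\rangle\langle g|$, $\sigma_-=\sigma_+^\dag$ and
$P_e=\sigma_+\sigma_-$. The standard basis of the channel space
$\mathbb{C}^2$ is $\epsilon_1,\epsilon_2$.

\begin{example}\label{ex cascade}
{\bf (A two-photon cascade)} An atom is driven from $|g\rangle$ to $|e\rangle$
and decays through an intermediate level $|m\rangle$. For $\gamma_1,\gamma_2>0$
and $a\ne0$ take
\[
F_1=\sqrt{\gamma_1}\,|m\rangle\langle e|,\quad
F_2=\sqrt{\gamma_2}\,|g\rangle\langle m|,\quad Y=-\tfrac12F^\dag F,\quad
A=-i(a\sigma_++\bar a\sigma_-),\quad B=0 .
\]
With $\lambda=-2ia/\sqrt{\gamma_1}$ we find $K=-|\lambda|^2/2$,
$L|g\rangle=\lambda\,\epsilon_1\otimes|m\rangle$ and $S=\operatorname{diag}(1,-1)$.
The decoupling condition fails. The vector $U^{(k)}_t|g\rangle\Phi$ converges
only weakly, to $e^{-|\lambda|^2t/2}|g\rangle\Phi$.

On the other hand $\Omega|m\rangle=|g\rangle\otimes\xi$, where $\xi$ is the
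one-photon vector $\xi(u)=\sqrt{\gamma_2}\,e^{-\gamma_2u/2}\epsilon_2$. So
Assumption \ref{as 3} holds, and
\[
\Xi^{(k)}_tU^{(k)}_t|g\rangle\Phi\ \longrightarrow\
|g\rangle\otimes\pi\big(\lambda1_{[0,t]}\,\epsilon_1\otimes\xi\big).
\]
The output is a coherent state of photon pairs.

Take $t=1$. A grouped state never contains two bursts less than $\tau$ apart,
nor a delay larger than $k^2\tau$ within a burst. In the limit vector these
events have probabilities at least $c'\min(\tau,1)$ and
$c'e^{-\gamma_2k^2\tau}$, for some $c'>0$. For every $\tau$ and large $k$, one of
the two exceeds a constant times $k^{-2}\log k$. The error is therefore at
least a constant times $\sqrt{\log k}/k$.
\end{example}

\begin{example}
{\bf (A two-level atom with dephasing)} We add a dephasing channel to
\cite[Example 1]{BoS08}. With $A$ and $B$ as above, $\kappa>0$ and
$\mu=i\Delta+(\gamma+\kappa)/2$, take $F_1=\sqrt\gamma\,\sigma_-$,
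$F_2=\sqrt\kappa\,P_e$ and $Y=-\mu P_e$. Then
\[
K=-\frac{|a|^2}{\mu},\qquad
L=-\frac{ia}{\mu}\begin{pmatrix}\sqrt\gamma\,P_0\\ \sqrt\kappa\,\sigma_+\end{pmatrix},
\qquad
S=\begin{pmatrix}(1-\gamma/\mu)P_0&0\\-\sqrt{\gamma\kappa}\,\sigma_+/\mu&P_0\end{pmatrix},
\]
and the decoupling condition fails. We have $\Omega|e\rangle=|g\rangle\otimes\xi$,
where the $m$-photon part of $\xi$ at times $u_1<\dots<u_m$, $m\ge1$, is
\[
\sqrt\gamma\,\kappa^{(m-1)/2}e^{-\mu u_m}\;\epsilon_2^{\otimes(m-1)}\otimes\epsilon_1 .
\]
Its squared norm is $\gamma\kappa^{m-1}/(\gamma+\kappa)^m$. For $\gamma>0$ these
numbers sum to one, so Theorem \ref{thm burst} applies, with bursts of
unbounded size. For $\gamma=0$ we get $\Omega|e\rangle=0$, and by Theorem
\ref{thm finite} the excited state cannot be eliminated.
\end{example}

\begin{example}\label{ex phase}
{\bf (Growth of the error in time)} Take $F=0$, $Y=-iP_e$ and
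$A=B=-i(\sigma_++\sigma_-)$. Then $U_t=e^{it}$. The Hamiltonian $iK^{(k)}$ has an
eigenvector $|g\rangle+O(k^{-1})$ with eigenvalue $-1-2/k+O(k^{-2})$. Hence the
error on $|g\rangle\Phi$ is of exact order $t/k$ for $1\ll t\le k$.
\end{example}

\section{Proof of Theorems \ref{thm burst} and \ref{thm plain}}\label{sec proof}

We use the Trotter-Kato theorem in the following form
\cite[Theorem 3.17]{Dav80}. Let $\mathscr A_k$ generate contraction semigroups
on $\Hs$, and let $\mathscr A$ generate one on a closed subspace. Suppose that
for each $v$ in a core of $\mathscr A$ there are $v_k\to v$ with
$\mathscr A_kv_k\to\mathscr Av$. Then $e^{t\mathscr A_k}\to e^{t\mathscr A}$
strongly on that subspace, uniformly on compact time intervals.

A coherent input $\alpha\in\Cn$ changes the coefficients into
\begin{align*}
K^{(k)}_\alpha&=K^{(k)}-L^{(k)\dag}W\alpha-\tfrac12|\alpha|^2
=:k^2Y+kA_\alpha+B_\alpha,&
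L^{(k)}_\alpha&=L^{(k)}+W\alpha=:kF+G_\alpha,\\
K_\alpha&=K-L^\dag S\alpha-\tfrac12|\alpha|^2,& L_\alpha&=L+S\alpha .
\end{align*}
(The symbol $A_0$ continues to mean $P_0AP_0$.) Both pairs satisfy
\begin{equation}\label{eq diss}
2\operatorname{Re}\langle v,K_\alpha v\rangle=-\|L_\alpha v\|^2 .
\end{equation}
Put $Z_\alpha=Z+N\alpha$. By Lemma \ref{lem algebra} and $P_0F^\dag=0$ we have,
on $\Hs_0$,
\begin{equation}\label{eq alpha}
YZ_\alpha+A_\alpha=A_0,\qquad K_\alpha=P_0(B_\alpha+A_\alpha Z_\alpha),\qquad
L_\alpha=G_\alpha+FZ_\alpha .
\end{equation}

From now on $f$ is a $\Cn$-valued step function and $0\le r\le t\le T$. For a
step function $g$, the QSDE gives the standard formula
\begin{equation}\label{eq matrix}
\big\langle u\otimes e(g1_{[r,t]}),U^{(k)}_{t,r}\,v\otimes\pi(f1_{[r,t]})\big\rangle
=\Big\langle u,\overleftarrow{\exp}\Big(\int_r^t
\big(K^{(k)}_{f(s)}+g(s)^\dag L^{(k)}_{f(s)}\big)ds\Big)v\Big\rangle,
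\end{equation}
where the time-ordered exponential is a finite product of semigroups. For $U$
the integrand is $kA_0+K_f+g^\dag P_0L_f$. For $\hat U$ it is
$kA_0+K_f+g^\dag\Omega L_f$, with $g$ taking values in $\mathfrak K$.

\begin{definition}
Let $X^{(k)}_{t,r}$ and $X_{t,r}$ be the time-ordered exponentials of
$K^{(k)}_{f(s)}$ and of $kA_0+K_{f(s)}$. Given $v$, put
$w^{(k)}_s=L^{(k)}_{f(s)}X^{(k)}_{s,r}v$ and $w_s=L_{f(s)}X_{s,r}v$ for
$s\in[r,t]$, and let both vanish for other $s$. Define
\begin{align*}
\Gamma^{(k)}_{t,r}v&=X^{(k)}_{t,r}v\oplus w^{(k)},&
\Psi^{(k)}_{t,r}v&=\Xi_{t,r}U^{(k)}_{t,r}\,v\otimes\pi(f1_{[r,t]}),&&v\in\Hs,\\
\Gamma_{t,r}v&=X_{t,r}v\oplus w,&
\Psi_{t,r}v&=\hat U_{t,r}\,v\otimes\pi(f1_{[r,t]}),&&v\in\Hs_0,
\end{align*}
and $\Omega^{(k)}_sv=\Sigma_sU^{(k)}_{s',s}\,v\otimes\pi(f1_{[s,s']})$.
\end{definition}

By \eqref{eq diss}, $\Gamma^{(k)}_{t,r}$ and $\Gamma_{t,r}$ are isometries into
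$\Hs\oplus L^2(\mathbb{R}^+;\Cn\otimes\Hs)$, strongly continuous in $(t,r)$. The
maps $\Psi^{(k)}_{t,r}$ and $\Omega^{(k)}_s$ are isometries as well.

\begin{lemma}\label{lem renewal}
In the decomposition \eqref{eq first},
\begin{align}
\Psi^{(k)}_{t,r}v&=X^{(k)}_{t,r}v\oplus
\big[s\mapsto\Psi^{(k)}_{t,s'}\Omega^{(k)}_sw^{(k)}_s\big],\label{eq ren k}\\
\Psi_{t,r}v&=X_{t,r}v\oplus\big[s\mapsto\Psi_{t,s}\Omega w_s\big].\label{eq ren}
\end{align}
\end{lemma}
\begin{proof}
We claim that
\[
U^{(k)}_{t,r}\,v\otimes\pi(f1_{[r,t]})=X^{(k)}_{t,r}v\oplus
\big[s\mapsto U^{(k)}_{t,s}\,w^{(k)}_s\otimes\pi(f1_{[s,t]})\big].
\]
Pair both sides with $u\otimes e(g1_{[r,t]})$. By \eqref{eq first} and
\eqref{eq matrix}, the resulting identity is Duhamel's formula for the
perturbation $g^\dag L^{(k)}_f$ of $K^{(k)}_f$. These vectors are total, so the
claim holds. The same argument proves \eqref{eq ren}. For \eqref{eq ren k},
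write $U^{(k)}_{t,s}=U^{(k)}_{t,s'}U^{(k)}_{s',s}$ and apply Definition
\ref{def group}.
\end{proof}

In the next three lemmas we assume that $A_0=0$.

\begin{lemma}\label{lem corrector}
For $v\in\Hs_0$ and $y\in\Hs_1$ there are $v_k\to v$ such that
$K^{(k)}_\alpha v_k\to K_\alpha v+y$ and $L^{(k)}_\alpha v_k\to L_\alpha v$.
\end{lemma}
\begin{proof}
As $\Ran Y$ is dense in $\Hs_1$, there are $z_k$ with
$Yz_k\to y-P_1(B_\alpha+A_\alpha Z_\alpha)v$. Letting them change slowly enough
with $k$, we may assume that $z_k/k\to0$. Put
$v_k=v+k^{-1}Z_\alpha v+k^{-2}z_k$ and use \eqref{eq alpha}.
\end{proof}

\begin{lemma}\label{lem step}
For $v\in\Hs_0$ we have
$\sup_{r\le t\le T}\|\Gamma^{(k)}_{t,r}v-\Gamma_{t,r}v\|\to0$.
\end{lemma}
\begin{proof}
First let $f=\alpha$ be constant, so that we may take $r=0$. Lemma
\ref{lem corrector} and the Trotter-Kato theorem give
$X^{(k)}_{t,0}v\to X_{t,0}v$ uniformly on $[0,T]$. Both maps $\Gamma$ are
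isometries, so $\|w^{(k)}\|\to\|w\|$ in $L^2[0,T]$. It remains to show that
$w^{(k)}\to w$ weakly.

Fix $s\le T$, and put $x_k=\int_0^sX^{(k)}_{u,0}v\,du$ and
$x=\int_0^sX_{u,0}v\,du$. Then $x_k\to x$ and
$K^{(k)}_\alpha x_k=X^{(k)}_{s,0}v-v\to K_\alpha x$. Let $x_k'$ be the vectors
that Lemma \ref{lem corrector} provides for $x$ and $y=0$. By \eqref{eq diss},
$L^{(k)}_\alpha(x_k-x_k')\to0$. Hence
\[
\int_0^sw^{(k)}_u\,du=L^{(k)}_\alpha x_k\ \longrightarrow\ L_\alpha x
=\int_0^sw_u\,du ,
\]
which proves weak convergence.

For a step function, $\Gamma^{(k)}_{t,r}$ is a composition of a bounded number
of such isometries. Telescoping bounds the error by the errors on the intervals
of constancy, evaluated at vectors $X_{u,r}v$. These vectors lie in a compact
set, on which the convergence is uniform.
\end{proof}

Let $V^{(k)}$ solve \eqref{eq HP} with $k^{-2}K^{(k)}$ and $k^{-1}L^{(k)}$ in
place of $K^{(k)}$ and $L^{(k)}$. By \eqref{eq matrix}, $V^{(k)}_{k^2u}$ is
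$U^{(k)}_u$ with time magnified by $k^2$. Since $\|\pi(g)-\Phi\|\le\|g\|$, we get
for $s+\tau\le t$
\begin{equation}\label{eq window}
\big\|\Omega^{(k)}_sw-V^{(k)}_{k^2\tau}w\Phi\big\|\le\|f\|_\infty\sqrt\tau\,\|w\| .
\end{equation}

\begin{lemma}\label{lem burst}
If $\tau_k\to0$, $k^2\tau_k\to\infty$ and $Dw=0$, then
$V^{(k)}_{k^2\tau_k}w\Phi\to\Omega w$.
\end{lemma}
\begin{proof}
Fix $R$. The coefficients of $V^{(k)}$ converge to those of $V$. By
\eqref{eq matrix} and the Trotter-Kato theorem, $V^{(k)}_Rw\Phi$ converges weakly
to $V_Rw\Phi=p_R+q_R$. The norms are equal, so it converges strongly.

For $v\in\Hs_0$, the vacuum component of $V^{(k)}_{k^2\tau_k,R}v\Phi$ is
$\exp\big((\tau_k-R/k^2)K^{(k)}\big)v$, which tends to $v$ by Lemma
\ref{lem step}. By unitarity $V^{(k)}_{k^2\tau_k,R}v\Phi\to v\Phi$, and therefore
$V^{(k)}_{k^2\tau_k,R}\,p_R\to p_R$. With Lemma \ref{lem Omega} this gives
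\[
\limsup_k\big\|V^{(k)}_{k^2\tau_k}w\Phi-\Omega w\big\|
\le\|q_R\|+\|p_R-\Omega w\|\le2\|q_R\| .
\]
Since $Dw=0$, the right side tends to zero as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm burst}]
If \eqref{eq main} holds, then $\hat U_t$ is an isometry, and Assumption
\ref{as 3} follows from Lemma \ref{lem contraction}.

Conversely, suppose that Assumption \ref{as 3} holds. Let $\Pi_m$ project onto
the states of $\hat\Fs$ with at most $m$ bursts, and put $\Pi_{-1}=0$. We show by
induction on $m$ that
\begin{equation}\label{eq induction}
\Pi_m\Psi^{(k)}_{t_k,r_k}v\to\Pi_m\Psi_{t,r}v
\qquad\text{whenever }v\in\Hs_0,\ t_k\to t,\ r_k\to r .
\end{equation}
The case $m=-1$ is trivial. For the induction step use Lemma
\ref{lem renewal}. By Lemma \ref{lem step},
$\Gamma^{(k)}_{t_k,r_k}v\to\Gamma_{t,r}v$. So the vacuum components converge, and
in \eqref{eq ren k} we may replace $w^{(k)}_s$ by $w_s$ with an error that tends
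to zero in norm.

Now fix $s\in(r,t)$. Assumption \ref{as 3} gives $Dw_s=0$, so
$\Omega^{(k)}_sw_s\to\Omega w_s\in\mathfrak K\otimes\Hs_0$ by \eqref{eq window}
and Lemma \ref{lem burst}. By the induction hypothesis, the contractions
$\Pi_{m-1}\Psi^{(k)}_{t_k,s+\tau_k}$ converge strongly on $\Hs_0$, hence also on
$\mathfrak K\otimes\Hs_0$. Therefore
\[
\Pi_{m-1}\Psi^{(k)}_{t_k,s+\tau_k}\Omega^{(k)}_sw_s\ \longrightarrow\
\Pi_{m-1}\Psi_{t,s}\Omega w_s .
\]
These vectors have norm at most $\|w_s\|$, and dominated convergence proves
\eqref{eq induction}.

It follows that $\Psi^{(k)}_{t_k,0}v\to\Psi_{t,0}v$ weakly. Both sides have norm
$\|v\|$ by Lemma \ref{lem contraction}, so the convergence is strong. As this
holds whenever $t_k\to t$, it is uniform on $[0,T]$. We have proved
\eqref{eq main} for $\psi=v\otimes\pi(f)$. Such vectors are total and all the
operators are isometries, so \eqref{eq main} holds for every $\psi$.
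\end{proof}

\begin{proof}[Proof of Theorem \ref{thm plain}]
Let $A_0=0$ and $\alpha,\beta\in\Cn$. By \eqref{eq diss}, the operators
$K^{(k)}_\alpha+\beta^\dag L^{(k)}_\alpha-|\beta|^2/2$ generate contraction
semigroups. Lemma \ref{lem corrector} with $y=-P_1\beta^\dag L_\alpha v$ and the
Trotter-Kato theorem show that these converge on $\Hs_0$ to the semigroup
generated by $K_\alpha+\beta^\dag P_0L_\alpha-|\beta|^2/2$. By \eqref{eq matrix},
$U^{(k)}_{t_k}\psi\to U_t\psi$ weakly whenever $t_k\to t$. The convergence is
strong exactly when $\|U_t\psi\|=\|\psi\|$, and if this holds for all $t$ it is
uniform on compact intervals. By Lemma \ref{lem contraction}, it holds for all
$\psi$ and $t$ exactly when $P_1L=P_1S=0$.

It remains to show that strong convergence forces $A_0=0$. Put $J=I+Z/k$ on
$\Hs_0$. Then $K^{(k)}J-kJA_0$ is bounded uniformly in $k$, so Duhamel's formula
gives
\[
\big\|e^{tK^{(k)}}v-e^{tkA_0}v\big\|\le C(t+k^{-1})\|v\|,\qquad v\in\Hs_0 .
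\]
If $U^{(k)}_tv\Phi$ converges, so does its vacuum component $e^{tK^{(k)}}v$.
Comparing $k$ with $k+a/t$ and letting $k\to\infty$, we get
$\|e^{aA_0}v-v\|\le2Ct\|v\|$ for all $a,t>0$. Let $t\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm rate} and \ref{thm finite}}\label{sec rates}

Constants in this section, including those implied by $O(\cdot)$, may depend on
the coefficients, $M$ and $T$. They do not depend on the number of steps of
$f$.

\begin{lemma}\label{lem step rate}
If $Y$ has closed range, then
$\|\Gamma^{(k)}_{t,r}v-\Gamma_{t,r}v\|\le Ck^{-1}\|v\|$ for all $v\in\Hs_0$.
\end{lemma}
\begin{proof}
For $|\alpha|\le M$ define on $\Hs_0$
\begin{align*}
J_\alpha&=I+k^{-1}Z_\alpha
+k^{-2}Y^{-1}\big(Z_\alpha A_0-P_1(B_\alpha+A_\alpha Z_\alpha)\big),\\
\rho_\alpha&=K^{(k)}_\alpha J_\alpha-J_\alpha(kA_0+K_\alpha).
\end{align*}
By \eqref{eq alpha}, the operators $\rho_\alpha$, $J_\alpha-I$ and
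$L^{(k)}_\alpha J_\alpha-L_\alpha$ are $O(k^{-1})$. Also
$\|J_\alpha-J_\beta\|\le C|\alpha-\beta|/k$.

Put $x_s=X_{s,r}v$ and $y_s=J_{f(s)}x_s$, with $f$ right continuous. Between the
jumps of $f$ we have $\dot y_s=K^{(k)}_{f(s)}y_s-\rho_{f(s)}x_s$. Duhamel's
formula gives
\begin{multline*}
y_t\oplus\big[s\mapsto L^{(k)}_{f(s)}y_s\big]=\Gamma^{(k)}_{t,r}y_r
-\int_r^t\Gamma^{(k)}_{t,u}\rho_{f(u)}x_u\,du\\
+\sum_{r<u\le t}\Gamma^{(k)}_{t,u}\big(J_{f(u)}-J_{f(u-)}\big)x_u .
\end{multline*}
The left side is $\Gamma_{t,r}v+O(k^{-1})\|v\|$. The $\Gamma^{(k)}_{t,u}$ are
isometries and $f$ has variation at most $M$, so the right side is
$\Gamma^{(k)}_{t,r}v+O(k^{-1})\|v\|$.
\end{proof}

\begin{lemma}\label{lem burst rate}
In the setting of Theorem \ref{thm rate}(ii), let $\tau=\tau_k\le1$ and
$\Theta=e^{k\tau A_0}$. If $w=L_\alpha x$ with $x\in\Hs_0$, $\|x\|\le1$ and
$|\alpha|\le M$, then
$\|V^{(k)}_{k^2\tau}w\Phi-\Theta\Omega w\|\le C\sqrt\tau$.
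\end{lemma}
\begin{proof}
Put $R=k^2\tau$, a positive integer with $e^{-cR}\le k^{-1}\le\sqrt\tau$. In the
notation of Lemma \ref{lem Omega}, let $d_0=p_0$ and $d_j=p_j-p_{j-1}$. By
hypothesis and \eqref{eq pq}, $\|q_j\|+\|d_j\|\le Ce^{-cj}$.

Iterating the identity in the proof of Lemma \ref{lem renewal} shows that the
$m$-photon part of $V_1v\Phi$ is $e^{(1-u_m)Y}F\cdots Fe^{u_1Y}v$, on a simplex
of volume $1/m!$. The corresponding expression for $V^{(k)}$ differs from it by
at most $C^{m+1}k^{-1}\|v\|$. Hence $\|(V^{(k)}_1-V_1)v\Phi\|\le Ck^{-1}\|v\|$. By
\eqref{eq pq} this gives $V^{(k)}_{j,j-1}q_{j-1}=q_j+d_j+O(k^{-1}e^{-cj})$, and
therefore
\[
V^{(k)}_Rw\Phi=q_R+\sum_{j=0}^RV^{(k)}_{R,j}d_j+O(k^{-1}).
\]
For a unit vector $v\in\Hs_0$ and $u\le\tau$, apply Lemma \ref{lem step rate}
with $f=0$. It shows that $U^{(k)}_uv\Phi$ has vacuum component
$e^{ukA_0}v+O(\tau+k^{-1})$, and that the remainder has norm
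$O(\sqrt\tau+k^{-1})$. Taking $u=(R-j)/k^2$, we get
\[
\big\|V^{(k)}_{R,j}d_j-\Theta d_j\big\|\le C\big(\sqrt\tau+j/k\big)\|d_j\| .
\]
Summing over $j$ yields $V^{(k)}_Rw\Phi=\Theta p_R+q_R+O(\sqrt\tau)$. Finally
$\|\Omega w-p_R\|\le\|q_R\|\le C\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}]
On a bounded interval, $f$ is an $L^2$-limit of step functions with supremum
and variation at most $M$. So we may assume that $f$ is a step function. In
case (i) we take $\tau=0$ and $\Theta=I$. Then $\Xi_{t,r}$ is the inclusion and
$\Omega^{(k)}_sw_s=w_s\Phi=\Omega w_s$. In case (ii) we may assume that $k$ is so
large that $\tau\le1$.

Let $E_{t,r}=\Psi^{(k)}_{t,r}-\Psi_{t,r}$ on $\Hs_0$, and let $\|v\|=1$. By Lemma
\ref{lem renewal}, the component of $E_{t,r}v$ at $s$ is
\begin{multline*}
\Psi^{(k)}_{t,s'}\Omega^{(k)}_s\big(w^{(k)}_s-w_s\big)
+\Psi^{(k)}_{t,s'}\big(\Omega^{(k)}_s-\Theta\Omega\big)w_s\\
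+\big(\Psi_{t,s'}\Theta-\Psi_{t,s}\big)\Omega w_s+E_{t,s'}\Theta\Omega w_s .
\end{multline*}
The first term, like the vacuum component, contributes $O(k^{-1})$ to the norm
by Lemma \ref{lem step rate}. The second and third terms vanish in case (i).

In case (ii) they are $O(\sqrt\tau)$ for $s\le t-\tau$. For the second term this
follows from \eqref{eq window} and Lemma \ref{lem burst rate}. For the third,
\eqref{eq ren} gives $\|\Psi_{t,s}-\Psi_{t,s'}X_{s',s}\|\le C\sqrt\tau$, and
Duhamel's formula gives $\|X_{s',s}-\Theta\|\le C\tau$. The remaining values of
$s$ form a set of measure at most $\tau$, on which both terms are bounded.

Let $\mathcal E(u)$ be the supremum of $\|E_{t,r}\|$ over $t-r\le u$ and
$t\le T$. We have shown that
\[
\mathcal E(u)^2\le C\big(k^{-2}+\tau\big)+C\int_0^u\mathcal E(s)^2ds .
\]
Gronwall's lemma gives $\mathcal E(T)\le C(k^{-1}+\sqrt\tau)$. This proves (ii),
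and it proves (i) on time intervals of length at most one. For larger $t$, split
$[0,t]$ into such intervals and telescope. Since $U^{(k)}$ is unitary and $U$
preserves $\Hs_0\otimes\Fs$, each interval adds at most $C/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop sharp}]
The vacuum components give $e^{sK^{(k)}_\alpha}v=\tilde X_sv+O(k^{-1})$ for
$s\le1$, where $\tilde X_s$ is a norm continuous semigroup on $\Hs_0$. Put
$x_k=\int_0^te^{sK^{(k)}_\alpha}v\,ds$ and $x=\int_0^t\tilde X_sv\,ds$. For small
fixed $t$, every $x\in\Hs_0$ arises in this way. The vectors
$K^{(k)}_\alpha x_k$ are bounded, and dividing by $k$ gives
$Y(kP_1x_k)\to-A_\alpha x$.

By hypothesis $kP_1x_k$ is bounded, and any weak limit point $z$ satisfies
$Yz=-A_\alpha x$. So $A-F^\dag W\alpha$ maps $\Hs_0$ into $\Ran Y\subset\Hs_1$ for
all $\alpha$. If the error is $o(k^{-1})$, then $z=0$, and this operator vanishes
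on $\Hs_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finite}]
For $\alpha\in\Cn$ and an operator $Q$ on $\Hs$, put
\[
\Ls^{(k)}(Q)=K^{(k)\dag}_\alpha Q+QK^{(k)}_\alpha
+L^{(k)\dag}_\alpha QL^{(k)}_\alpha
=k^2\Ls_2(Q)+k\Ls_1(Q)+\Ls_0(Q),
\]
so that
\[
\Ls_2(Q)=Y^\dag Q+QY+F^\dag QF,\qquad
\Ls_1(Q)=A_\alpha^\dag Q+QA_\alpha+F^\dag QG_\alpha+G_\alpha^\dag QF .
\]
By the quantum It\^o rule, the contraction semigroup $e^{t\Ls^{(k)}}$ gives the
expectations of system observables under $U^{(k)}_t$ with input $\alpha$.
Likewise $e^{s\Ls_2}$ gives those under $V_s$ in the vacuum.

(b)$\Rightarrow$(c). The function $\langle w,e^{s\Ls_2}(P_1)w\rangle=\|q_s\|^2$
is an exponential polynomial in $s$. If it tends to zero, it does so
exponentially fast. Thus Theorem \ref{thm rate}(ii) applies. It gives
\eqref{eq main} on a total set of vectors, and hence on all vectors.

(c)$\Rightarrow$(a). The isometry $\Xi^{(k)}_t$ commutes with $P_1$, and
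$P_1\hat U_t\psi=0$.

(a)$\Rightarrow$(b). We have $D=\lim_se^{s\Ls_2}(P_1)$ and
$D':=I-D=\lim_se^{s\Ls_2}(P_0)$, so $\Ls_2(D)=\Ls_2(D')=0$. We first show that
$\Ls_1(D)\in\Ran\Ls_2$. This means that $\tr\sigma\Ls_1(D)=0$ for all $\sigma$
with
\begin{equation}\label{eq stationary}
Y\sigma+\sigma Y^\dag+\sum\nolimits_iF_i\sigma F_i^\dag=0 .
\end{equation}
The time averages of the predual of $e^{s\Ls_2}$ converge to a positive
projection onto these solutions, so it is enough to consider $\sigma\ge0$.

From $0=\tr\sigma\Ls_2(P_0)=\tr\sigma F^\dag P_0F$ we get $P_0F_i\sigma=0$.
Multiplying \eqref{eq stationary} on the left by $P_0$ then gives
$P_0\sigma Y^\dag=0$, that is, $Y\sigma P_0=0$. So $\sigma$ preserves $\Hs_0$, and
$\sigma=\sigma_0+\sigma_1$ with $\sigma_j=P_j\sigma P_j$. The part $\sigma_0$
solves \eqref{eq stationary}, and hence so does $\sigma_1$.

Since $D\sigma_0=0$ and $F\sigma_0=0$, we have $\tr\sigma_0\Ls_1(D)=0$. Next,
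$\tr\sigma_1D'=\tr\sigma_1P_0=0$ by stationarity, so $D'\sigma_1=0$. Then
$0=\tr\sigma_1\Ls_2(D')=\tr\sigma_1F^\dag D'F$, so $D'F\sigma_1=0$. Hence
$\tr\sigma_1\Ls_1(D')=0$. As $\Ls_1(I)=0$, the claim follows.

Choose $D_1$ with $\Ls_2(D_1)=-\Ls_1(D)$. Then $\Ls^{(k)}(D+D_1/k)$ is bounded
uniformly in $k$, and so
\[
\big\|e^{u\Ls^{(k)}}(D)-D\big\|\le C(u+k^{-1}).
\]
Let $f=\alpha1_{[0,1]}$ and $t\le1$, and let $v\in\Hs_0$ be a unit vector. We use
$P_1\ge D$, then \eqref{eq ren k} with $\tau=0$, then Lemma \ref{lem step rate}
and $X_{s,0}=e^{skA_0}+O(s)$. This gives
\begin{align*}
\big\|P_1U^{(k)}_tv\otimes\pi(f)\big\|^2
&\ge\int_0^t\big\langle w^{(k)}_s,e^{(t-s)\Ls^{(k)}}(D)w^{(k)}_s\big\rangle\,ds\\
&\ge\int_0^t\big\|D^{1/2}L_\alpha e^{skA_0}v\big\|^2ds-C(t^2+k^{-1}).
\end{align*}
Sum over an orthonormal basis of $\Hs_0$. Since $e^{skA_0}$ is unitary, the
integrals add up to $t\tr(L_\alpha^\dag DL_\alpha)$. Thus (a) implies
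$\tr(L_\alpha^\dag DL_\alpha)\le Ct$ for all $t\in(0,1]$. Therefore
$DL_\alpha=0$ for all $\alpha$, which is Assumption \ref{as 3}.
\end{proof}

\section{Unbounded coefficients}\label{sec unbounded}

The proof of Theorem \ref{thm burst} makes little use of boundedness. Let
$\Ds\subset\Hs$ be a dense subspace and $P_0$ an orthogonal projection. Suppose
that $\Ds$ is invariant under $P_0$, under $Y,A,B,F_i,G_i,W_{ij}$ and under their
formal adjoints, and that the relations of Assumption \ref{as 1} hold on $\Ds$.
Put $\Ds_0=P_0\Ds$. We require the following.
\begin{enumerate}
\item[(U1)] $Y\Ds_0=\{0\}$. The space $Y\Ds$ is dense in $\Hs_1$ and contains
$A\Ds_0$ and $F^\dag W(\Cn\otimes\Ds_0)$.
\item[(U2)] $U^{(k)}$ and $V$ exist as unitary cocycles. They satisfy
\eqref{eq matrix} and its analogue for $V$, and the semigroups in these formulas
are generated by the closures of the indicated operators on $\Ds$.
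\item[(U3)] The operators $L_i$ and $S_{ij}$ map $\Ds_0$ into $\Ker D$. The
closure of each $K_\alpha$ on $\Ds_0$ generates a contraction semigroup. There is
no explosion, that is, the maps $\Psi_{t,r}$ obtained by iterating
\eqref{eq ren} are isometries.
\end{enumerate}
Here $Z,N,K,L,S$ are defined as before, on $\Ds_0$, and $K_\alpha$ is given by
\eqref{eq alpha}. The last two requirements in (U3) follow from the first if $K$
and $L$ are bounded. Conditions of this kind are also imposed in \cite{BvHS08},
where Remark 4 gives a test for existence and for the core property. Unlike
\cite{BvHS08}, we need unitarity and a core before the limit, but we do not need
the decoupling condition.

\begin{theorem}\label{thm unbounded}
Suppose that (U1)--(U3) hold, and let $\tau_k\to0$ and $k^2\tau_k\to\infty$. Then
$\hat U_t\,v\otimes\pi(f)=\Psi_{t,0}v\otimes\pi(f1_{[t,\infty)})$, for step
functions $f$, extends to an isometry on $\Hs_0\otimes\Fs$, and \eqref{eq main}
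holds.
\end{theorem}
\begin{proof}
As in Section \ref{sec main}, $F$ and $Y^\dag$ vanish on the kernel of $Y$ in
$\Ds$. So (U1) gives $A_0=0$ and makes $Y$ injective on $P_1\Ds$. The
computations of Lemma \ref{lem algebra} hold for sesquilinear forms on $\Ds_0$,
and they give \eqref{eq diss}. The proof of Lemma \ref{lem Omega} is unchanged.

By \eqref{eq diss}, $L_\alpha$ is continuous in the graph norm of $K_\alpha$. It
therefore extends to the domain of the closure of $K_\alpha$, with values in
$\Cn\otimes\Ker D$, and $\Gamma_{t,r}$ extends to an isometry on $\Hs_0$. In the
same way $L^{(k)}_\alpha$ and $\Gamma^{(k)}_{t,r}$ extend. By (U2), the domain of
the closure of $K^{(k)}_\alpha$ lies in that of the closure of
$K^{(k)}_\alpha+\beta^\dag L^{(k)}_\alpha$. So on each interval where $f$ and $g$
are constant, Duhamel's formula holds on the former domain, and by continuity on
$\Hs$. This proves \eqref{eq ren k}, while \eqref{eq ren} holds by definition.

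In Lemma \ref{lem corrector} take $v\in\Ds_0$, and choose $z_k\in\Ds$ changing so
slowly that $z_k$, $A_\alpha z_k$, $B_\alpha z_k$, $Fz_k$ and $G_\alpha z_k$ are
all $o(k)$. A diagonal argument extends the lemma to the domain of the closure
of $K_\alpha$, which contains the vector $x$ of Lemma \ref{lem step}. In Lemma
\ref{lem burst}, define $V^{(k)}$ by rescaling $U^{(k)}$. Its generators converge
to those of $V$ on the core $\Ds$, so the Trotter-Kato theorem applies.

The induction \eqref{eq induction} now goes through as before, and (U3) supplies
the equality of norms. Being a strong limit of isometries on a total set,
$\hat U_t$ extends to an isometry.
\end{proof}

\section{Discussion}\label{sec discussion}

Every finite-dimensional model with the scaling of Assumption \ref{as 1} falls
into exactly one of three classes. If all jumps end in ground states, the usual
reduced QSDE, with the rotation $kA_0$ retained, is accurate to order $k^{-1}$.
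If some jumps end in excited states that decay under the fast dynamics, there is
no strong limit on the original Fock space. The reduced QSDE \eqref{eq Uhat} for
bursts is then accurate to order $\sqrt{\log k}/k$. If some jump leads to a state
that may never decay, the excited states become populated and no description on
$\Hs_0$ exists. The three classes are distinguished by the operators $P_1L$,
$P_1S$, $DL$ and $DS$.

Several questions remain. We have not described the emitted field in the third
class. In infinite dimension, Proposition \ref{prop sharp} shows that Assumption
\ref{as 2} is necessary for the rate $k^{-1}$, but we do not claim that it is
necessary for convergence. Our rates require bounded coefficients and a closed
range of $Y$. Finally, the logarithm is unavoidable for the windows of Definition
\ref{def group}, and we do not know whether another way of identifying bursts
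removes it.

\end{document}
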